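\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rs}{R_\star}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{The third-order phase transition of constrained\\ Coulomb and Riesz gases without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gas in $\R^n$ with Coulomb or Riesz repulsion $|x|^{-s}$ is compressed by a hard wall. For $n-2\le s<n$ and every smooth confining potential, we prove that a displacement $t$ of the wall costs a free energy $C_\star t^3+o(t^3)$. The constant is an explicit integral over the part of the edge of the gas that touches the wall. No symmetry, convexity or regularity of the edge is assumed. If the wall touches the gas at isolated nondegenerate points, the critical exponent is $(n+5)/2$. For $n\ge2$ the range of $s$ is optimal: the cubic law fails for every $-2<s<n-2$.
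\end{abstract}

\tableofcontents

\section{Introduction}

A large system of repelling particles in a confining potential fills, at equilibrium, a compact region $S\subset\R^n$ called the droplet. A container that encloses the droplet has no effect on the leading order of the free energy (\emph{pulled phase}). When the wall of the container moves into the droplet, the gas rearranges and the free energy grows (\emph{pushed phase}). The exponent of this growth is the order of the pulled-to-pushed transition.

For the eigenvalues of many random matrix models the exponent is $3$; see the review~\cite{MS}. Cunden, Facchi, Ligab\`o and Vivo~\cite{CFLV17} found the same exponent for the Coulomb gas in any dimension, when the potential is radial and both the droplet and the container are balls. Their proof rests on an explicit formula for the constrained equilibrium measure, and they point to the lack of such formulae as the obstacle to treating anisotropic gases. They also ask whether the exponent survives when particles in $\R^n$ interact through the Coulomb kernel of another dimension $d$, and how it is related to the decay of the density at the edge.

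How far, then, does the universality extend? We answer this question for the Riesz kernels $|x|^{-s}$, $-2<s<n$. In the range $n-2\le s<n$ we prove a cubic law, with an explicit constant, for every smooth confining potential and a general moving wall. The droplet may have infinitely many components and a singular boundary. The constant is positive exactly when the wall presses on a portion of the regular edge of positive area. For $n\geq2$ and each $s<n-2$ we construct a smooth potential for which the cubic law is false.

We never compute the constrained equilibrium measure. A dual variational problem reduces the contribution of the smooth part of the edge to a solvable problem on a half-line. The main work is to show that the rest of the edge contributes nothing.

Section~\ref{sec:known} recalls the cases that were known. Section~\ref{sec:main} defines the model and states the results, which are proved in Sections~\ref{sec:proof} and~\ref{sec:sharp}. Section~\ref{sec:ex} gives explicit formulae for radial and quadratic potentials, and Section~\ref{sec:concl} lists some open problems.

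\section{Examples of third-order phase transitions}\label{sec:known}

Write $F(B_R)$ for the excess free energy of the gas confined to the ball $B_R=\{|x|\le R\}$, and $\Rs$ for the critical radius. For the Coulomb gas in $\R^n$ with potential $v(|x|)$, where $v$ and $r^{n-1}v'(r)$ are strictly increasing, the result of~\cite{CFLV17} can be written
\begin{equation}\label{eq:CFLV}
F(B_R)=\frac12\int_R^{\Rs}\frac{(1-r^{n-1}v'(r))^2}{r^{n-1}}\de r,\qquad R\le\Rs,\qquad \Rs^{n-1}v'(\Rs)=1 .
\end{equation}
The double zero of the integrand at $\Rs$ produces the exponent $3$. The Gaussian ensembles on the line~\cite{DM} and the Ginibre ensemble~\cite{CMV} had been solved earlier.

The authors of~\cite{CFLV17} later obtained similar formulae for radial Thomas--Fermi and Yukawa gases and for one-cut log-gases on the line~\cite{CFLV18,CFLV19}; they left the multi-cut case open. Kethepalli et al.~\cite{KKKMMS} treated Riesz gases on the line in a quadratic potential. In higher dimensions, gases in a quadratic potential and confined to a half-space were studied in~\cite{ASZ,BFMS,FIT,BLY}. Those works locate a different transition, at which the whole gas collapses onto the wall. To our knowledge, the order of the pulled-to-pushed transition has been determined only on the line or under radial symmetry.

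\section{Excess free energy and third-order phase transition for Riesz gases}\label{sec:main}

\subsection{Definition of the model}

Let $n\ge1$, $-2<s<n$ and $\alpha=(n-s)/2$. The interaction is $\Phi(x)=|x|^{-s}/s$, or $\Phi(x)=-\log|x|$ if $s=0$. It satisfies
\[
(-\Delta)^\alpha\Phi=c_s\delta,\qquad c_s=\frac{2^{2\alpha-1}\pi^{n/2}\Gamma(\alpha)}{\Gamma(1+s/2)} .
\]
The Coulomb gas is the case $\alpha=1$, and the Coulomb kernel of dimension $d$ is the case $s=d-2$. A potential $V$ is \emph{admissible} if $V\in C^\infty(\R^n)$ and $V+\Phi\to+\infty$ at infinity (for $s<-1$ we ask that $V+2\Phi\to+\infty$). The energy of $N$ particles is $\sum_{i<j}\Phi(x_i-x_j)+N\sum_kV(x_k)$.

\subsection{Thermodynamic limit and main result}

For large $N$ the gas is governed by the functional
\[
\EE[\mu]=\frac12\iint\Phi(x-y)\de\mu(x)\de\mu(y)+\int V\de\mu .
\]
It has a unique minimiser $\rho$ among probability measures, with compact support $S$. For a closed set $K$ the \emph{excess free energy} is
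\[
F(K)=\inf\{\EE[\mu]:\ \mu\text{ is a probability measure on }K\}-\EE[\rho].
\]
For a ball, under the usual integrability assumptions, $\exp(-\beta N^2F(K)+o(N^2))$ is the probability that all the particles lie in $K$ at inverse temperature $\beta$~\cite{CGZ,Serfaty}. Our results concern the variational quantity $F$.

Suppose that $n-2\le s<n$, that is, $0<\alpha\le1$. Then $\rho$ has a bounded density, also written $\rho$. We call $x\in\partial S$ \emph{regular} if, near $x$, the set $S$ is a $C^1$ domain and $\rho/\dist(\cdot,\partial S)^{1-\alpha}$ extends to a continuous positive function on $S$. We denote the value of this function at $x$ by $a(x)$ and the outer normal by $\nu(x)$. Let $\RR$ be the set of regular points, with surface measure $\mathrm dA$ (counting measure if $n=1$). The \emph{singular set} $\Sigma=\partial S\setminus\RR$ is compact. For the Coulomb gas, $a=\Delta V/c_s$.

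A \emph{moving wall} is a family $K_t=\phi_t(K)$, where $K\supset S$ is closed and $\phi_t$ is the flow of a smooth, globally Lipschitz vector field $X$. We assume only that $K$ is a $C^1$ domain near the regular points of the \emph{contact set} $T=S\cap\partial K$. Balls and half-spaces qualify, and so does $K=S$. We write $b_\pm=\max(\pm b,0)$.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Theorem 1 (main result).} Let $n\ge1$ and $n-2\le s<n$. Let $V$ be admissible, let $K_t$ be a moving wall, and put $\kappa=c_s\Gamma(2-\alpha)^2/6$. Then $\int_\RR a^2\de A<\infty$, and the following hold.
\begin{itemize}
\item[(i)] As $t\downarrow0$,
\begin{equation}\label{eq:main}
F(K_t)=C_\star t^3+o(t^3),\qquad C_\star=\kappa\int_{T\cap\RR}a^2\,(X\cdot\nu)_-^3\de A .
\end{equation}
\item[(ii)] If $T\subset\RR$, then, whether or not $C_\star$ vanishes,
\begin{equation}\label{eq:depth}
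F(K_t)=(1+o(1))\,\kappa\int_\RR a(x)^2\dist(x,K_t)^3\de A(x).
\end{equation}
\item[(iii)] If $K=S$ and $K_t\subset S$ for small $t>0$, then $F(K_t)$ vanishes for $t\le0$ and is $C^\infty$ on an interval $[0,t_0]$. It is of class $C^2$ near $t=0$, where its third derivative jumps by $6C_\star$.
\end{itemize}
For the Coulomb gas, (i) and (ii) require only $V\in C^3$.
\end{minipage}}
\medskip

Let us apply the theorem to spherical containers. Put $\Rs=\max_{x\in S}|x|$, $K=B_{\Rs}$ and $X=-x/\Rs$. For every admissible $V$, part (i) gives
\begin{equation}\label{eq:ball}
F(B_R)=\Big(\kappa\int_{\RR\cap\partial B_{\Rs}}a^2\de A+o(1)\Big)(\Rs-R)^3,\qquad R\uparrow\Rs .
\end{equation}
So the exponent is never below $3$, and $F(B_R)$ is of exact order $(\Rs-R)^3$ if and only if $\RR\cap\partial B_{\Rs}$ has positive area.

Suppose instead that $T$ consists of finitely many regular points $x_j$, near which $\RR$ is $C^2$, and that the function $\Rs-|x|$ on $\RR$ has a positive definite Hessian $H_j$ at $x_j$. Integrating $(\Rs-R-\frac12y\cdot H_jy)_+^3$ over $y\in\R^{n-1}$ in~\eqref{eq:depth}, we obtain
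\begin{equation}\label{eq:tangent}
F(B_R)\sim\frac{6\kappa\,(2\pi)^{(n-1)/2}}{\Gamma(\frac{n+7}2)}\sum_j\frac{a(x_j)^2}{\sqrt{\det H_j}}\;(\Rs-R)^{(n+5)/2}.
\end{equation}

The restriction on $s$ cannot be removed.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Theorem 2.} Let $n\ge2$ and $-2<s<n-2$.
\begin{itemize}
\item[(i)] If $s<n-3$, there is a potential $V=A|x|^{2k}$, with $A>0$ and $k\in\mathbb N$, such that $\Rs=1$ and $F(B_R)\asymp(1-R)^2$ as $R\uparrow1$.
\item[(ii)] If $s\ge n-3$, there are an admissible $V$ with $\Rs=1$ and radii $R_k\uparrow1$ such that $F(B_{R_k})\ge(1-R_k)^{5-n+s+1/k}$.
\end{itemize}
Hence, for $n\ge2$ and $-2<s<n$, the bound $F(B_R)=O((\Rs-R)^3)$ holds for all admissible potentials if and only if $s\ge n-2$.
\end{minipage}}

\paragraph{Remarks.}
For a radial Coulomb gas, \eqref{eq:ball} has coefficient $\Rs^{n-1}\Delta V(\Rs)^2/6$, in agreement with~\eqref{eq:CFLV}. A nonzero jump thus needs $\Delta V(\Rs)>0$, which is slightly more than strict monotonicity of $r^{n-1}v'(r)$.

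For any Coulomb gas with $\Delta V>0$ on $S$, the containers $K_t=e^{-t}S$ give $C_\star>0$. Indeed, by Lemma~\ref{lem:BV} below, $1_S=c_s\rho/\Delta V$ has bounded variation and its gradient does not charge $\Sigma$. Hence $\int_\RR x\cdot\nu\de A=n|S|>0$. If $S$ is star-shaped about the origin, part (iii) applies as well. This is the direct extension of the third-order transition of~\cite{CFLV17} to anisotropic potentials. With $n=1$ and $s=0$, Theorem~1 also covers multi-cut matrix models, with $\kappa=\pi^2/24$.

A scaling heuristic explains the exponent. If the density vanishes like $\dist^\gamma$, rearranging a layer of depth $h$ costs an energy of order $h^{2\gamma+2\alpha+1}$ per unit area. For $\alpha=1/2$ this is the exponent $2(1+\gamma)$ of~\cite{MS}. At a regular edge $\gamma=1-\alpha$, and the dependence on $\alpha$ cancels.

\section{Free energy for general potentials}\label{sec:proof}

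In this section $0<\alpha\le1$. We write $B_r(x)$ for the ball of centre $x$, and $\lesssim$ for an inequality up to a constant that does not depend on the small parameters $t$ and $r$.

\subsection{A dual variational problem}

Let $U^\sigma=\Phi*\sigma$ and $L=c_s^{-1}(-\Delta)^\alpha$, so that $LU^\sigma=\sigma$. Put $D(u,v)=\langle Lu,v\rangle$ and $D(u)=D(u,u)$. Up to a constant factor, $D(u)$ equals $\iint(u(x)-u(y))^2|x-y|^{-n-2\alpha}$ if $\alpha<1$, and $\int|\nabla u|^2$ if $\alpha=1$. These expressions define $D$ on $L^2_{\rm loc}$.

For a compactly supported $\sigma$ of total mass zero, let $\|\sigma\|^2=\int U^\sigma\de\sigma=D(U^\sigma)$. For such $\sigma$ supported in a fixed ball, this norm is equivalent to the $H^{-\alpha}$ norm. Moreover $|\int u\de\sigma|\le D(u)^{1/2}\|\sigma\|$ if $u$ is continuous or $\sigma$ has a bounded density.

The Euler--Lagrange conditions~\cite{Serfaty} say that $\zeta=U^\rho+V-\text{const}$ is nonnegative and vanishes on $S$. Expanding the energy around $\rho$ gives
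\begin{equation}\label{eq:split}
\EE[\mu]-\EE[\rho]=\frac12\|\mu-\rho\|^2+\int\zeta\de\mu .
\end{equation}
If $F(K)<\infty$, the constrained problem has a compactly supported minimiser $\mu_K$. The function $\zeta_K=U^{\mu_K}+V-\text{const}$ vanishes $\mu_K$-a.e.\ and is nonnegative on $K$ outside a set of capacity zero. Define
\[
J(u)=\int u\de\rho-\frac12D(u).
\]

\begin{lemma}\label{lem:dual}
Let $F(K)<\infty$.
\begin{itemize}
\item[(a)] If $u\in C_c\cap H^\alpha$ and $u\le\zeta$ on $K$, then $F(K)\ge J(u)$. This also holds for $\alpha>1$.
\item[(b)] There is $u\ge0$ such that $u\le\zeta$ a.e.\ on $K$, $D(u)\le2F(K)$ and $F(K)\le J(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), insert $\frac12\|\mu_K-\rho\|^2\ge\int u\de(\rho-\mu_K)-\frac12D(u)$ into~\eqref{eq:split}. For (b), let $u_0=\zeta-\zeta_K=U^{\rho-\mu_K}+\text{const}$. Then $D(u_0)=\|\rho-\mu_K\|^2$ and $\int u_0\de\rho=D(u_0)+\int\zeta\de\mu_K$. Hence $J(u_0)=F(K)$, and we take $u=(u_0)_+$.
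\end{proof}

\subsection{The equilibrium measure}

The potential $U^\rho$ solves the obstacle problem for $(-\Delta)^\alpha$ with obstacle $\text{const}-V$~\cite[Ch.~2]{Serfaty}. We use the following known local results.
\begin{itemize}
\item[(P1)] The function $\zeta$ is locally $C^{1,\alpha}$ and semiconvex. If $\alpha<1$, then $\rho$ is continuous~\cite{Sil,CSS}. If $\alpha=1$, then $\rho=c_s^{-1}\Delta V\,1_S$~\cite{Caf,Serfaty}.
\item[(P2)] Let $x\in\Sigma$. If $\alpha=1$ and $\Delta V(x)>0$, then $S$ has Lebesgue density zero at $x$~\cite{Caf,Blank}. If $\alpha<1$, then $\zeta(y)=O(|y-x|^2)$~\cite{CSS}.
\item[(P3)] If $\alpha<1$, there is a set $\Sigma_1\subset\Sigma$ of Hausdorff dimension at most $n-1$ such that $\zeta(y)=O(|y-x|^4)$ at every $x\in\Sigma\setminus\Sigma_1$.
\end{itemize}
For $\alpha=1$ these facts hold with $V\in C^3$.

Property (P2) is the usual dichotomy for points of the free boundary $\partial\{\zeta=0\}$. In the other alternative, the free boundary is locally a $C^{1,\gamma}$ hypersurface and $\zeta$ blows up to a positive multiple of $(y\cdot\nu)_+^{1+\alpha}$. Such points belong to $\RR$. For $\alpha=1$ this is clear. For $\alpha<1$, we have $(-\Delta)^{1-\alpha}\rho=\Delta V/c_s$ inside $\{\zeta=0\}$ and $\rho=0$ outside. So $\rho/\dist^{1-\alpha}$ is continuous up to the boundary by~\cite{RS}, and it is positive there because the blow-up is nonzero.

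Property (P3) combines two results. The free boundary points of finite order of contact form a countably $(n-1)$-rectifiable set~\cite[Thm.~1.2]{FS}. At the remaining points, the frequency formula~\cite[Prop.~6.1]{GR} gives decay of every order. The set of these remaining points need not be small.

Let $z\ge0$ be $\zeta$ multiplied by a smooth cutoff that equals $1$ near $S$. Then $z$ is compactly supported, $C^{1,\alpha}$, and smooth off $S$. It satisfies $\nabla^2z\ge-C_0$ for some $C_0$, and $z=|\nabla z|=0$ on $S$. Since $z-U^\rho$ is smooth,
\begin{equation}\label{eq:z}
Lz=\rho+f,
\end{equation}
where $f$ is smooth and all its derivatives are bounded and integrable. (If $\alpha=1$ and $V\in C^3$, then $f\in C^1_c$, which is all we use in that case.) Fix a unit vector $e$ and put
\[
w=\partial_ez,\qquad p=w_+,\qquad m=2|\nabla f|-Lp .
\]
The bounded variation in the next lemma follows an idea of Brezis and Kinderlehrer~\cite{BK} for the classical obstacle problem.

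\begin{lemma}\label{lem:BV}
The distribution $m$ is a finite positive measure, $p\in H^\alpha$, and $z\in H^{1+\alpha}$. The density $\rho$ has bounded variation, with $(\partial_e\rho)_-\le m$ and $|\nabla\rho|(\Sigma)=0$.
\end{lemma}

\begin{proof}
Approximate $y\mapsto y_+$ by smooth convex functions $\theta$ that vanish on a neighbourhood of $(-\infty,0]$ and satisfy $0\le\theta'\le1$. Then $\theta(w)$ vanishes near $S$, so it is smooth. On $S$ it attains its minimum, so $L\theta(w)\le0$ there. Off $S$, convexity gives $L\theta(w)\le\theta'(w)Lw\le|\nabla f|$.

Thus $2|\nabla f|-L\theta(w)$ is nonnegative with integral $2\int|\nabla f|$, and $D(\theta(w))\le\int p\,|\nabla f|$. In the limit we find that $Lp\le|\nabla f|$, that $m$ is a finite positive measure, and that $p\in H^\alpha$. The same holds for $w_-$, so $z\in H^{1+\alpha}$. It follows that $\partial_e\rho=Lp-Lw_--\partial_ef$ is a finite measure, bounded below by $-m$.

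By (P1) and (P2), $\rho$ has approximate limit $0$ at every point of $\Sigma$. The gradient of a function of bounded variation does not charge such a set~\cite[Prop.~3.92]{AFP}.
\end{proof}

\subsection{The singular part of the edge}

Let $\partial^tu=(u(\cdot+te)-u(\cdot-te))/t$. The next lemma is the key estimate. Translation invariance controls the integral of $\partial^tp$ against $m$, as in a Pohozaev identity, and semiconvexity rules out large cancellations in this integral.

\begin{lemma}\label{lem:key}
Let $\alpha<1$. The measures $|\partial^tp|\,m$ have bounded mass as $t\downarrow0$, and none of their weak limit points charges $\Sigma$.
\end{lemma}

\begin{proof}
Translation invariance gives $D(p,\partial^tp)=0$. Since $|\nabla f|$ is Lipschitz,
\[
\int\partial^tp\de m=2\int|\nabla f|\,\partial^tp=-2\int p\,\partial^t|\nabla f|=O(1).
\]
Semiconvexity gives $\partial^tp\ge-2C_0$, so the masses are bounded. Let $\lambda_\pm$ be weak limits of $(\partial^tp)_\pm\,m$ along a sequence $t\downarrow0$. We must show that $\lambda_\pm(\Sigma)=0$. We use a standard density theorem: a finite measure $\lambda$ does not charge an $\mathcal H^\vartheta$-null set at whose points $\lambda(B_r(x))=O(r^\vartheta)$.

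For $x\in\Sigma$ put $\gamma=1$ if $x\in\Sigma_1$, and $\gamma=2$ otherwise. By (P2) and (P3), $z(y)\lesssim|y-x|^{2\gamma}$. Using $\nabla z(y)\cdot h\le z(y+h)+C_0|h|^2$ with $|h|=|y-x|^\gamma$, we get
\begin{equation}\label{eq:growth}
p(y)\lesssim|y-x|^\gamma .
\end{equation}
Here and in the rest of the proof, constants may depend on $x$. Let $\eta$ be a standard cutoff at scale $r$, equal to $1$ on $B_r(x)$ and supported in $B_{2r}(x)$.

\emph{Step 1: the negative part.} We have $|L\eta(y)|\lesssim r^n(r+|y-x|)^{-n-2\alpha}$ and $p(y)\lesssim|y-x|^\alpha$. Hence
\[
m(B_r(x))\le2\int\eta|\nabla f|-\int p\,L\eta\lesssim r^{n-\alpha}.
\]
As $n-\alpha>n-1$, this gives $m(\Sigma_1)=0$. On $\Sigma\setminus\Sigma_1$, \eqref{eq:growth} shows that $\partial^tp\to0$ pointwise. By dominated convergence, $\int_\Sigma(\partial^tp)_-\de m\to0$. Therefore $\lambda_-\le2C_0\,1_{\Sigma^c}\,m$, and $\lambda_-(\Sigma)=0$.

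\emph{Step 2: a local estimate.} Put $b(r)=\int_r^1u^{\gamma-2\alpha-1}\de u$. For small $r$ we have
\[
1+r^{\gamma-2\alpha}+\int_{|y-x|>r}\frac{p(y)}{|y-x|^{n+2\alpha}}\de y\lesssim b(r).
\]
We claim that, for $t<r$,
\begin{equation}\label{eq:local}
\Big|\int\eta\,\partial^tp\de m\Big|\lesssim r^{n-1+\gamma}\,b(r).
\end{equation}
Let $\psi$ be a cutoff at scale $r$, equal to $1$ on $B_{4r}(x)$ and supported in $B_{5r}(x)$. Put $p_1=\psi p$ and $p_2=p-p_1$. The integral in~\eqref{eq:local} equals
\[
-\int p_1\,\partial^t\big(2\eta|\nabla f|-\eta Lp_2\big)-D(p_1,\eta\,\partial^tp_1).
\]
On $B_{3r}(x)$ we have $|Lp_2|+r|\nabla Lp_2|\lesssim b(r)$, so the first term obeys the bound in~\eqref{eq:local}.

For the second term let $\Lambda=L^{1/2}$ and $g=\Lambda p_1$. Then
\[
D(p_1,\eta\,\partial^tp_1)=\langle g,\eta\,\partial^tg\rangle+\langle g,[\Lambda,\eta]\,\partial^tp_1\rangle .
\]
The first bracket equals $t^{-1}\int g(y)g(y+te)(\eta(y)-\eta(y+te))\de y$, which is $O(r^{-1}\|g\|_2^2)$. For the second, use the inequality $\big||\xi|^\alpha-|\xi'|^\alpha\big|\le|\xi-\xi'|\,|\xi'|^{\alpha-1}$ and the bound $2|\xi'|$ on the symbol of $\partial^t$. Young's inequality in Fourier space then gives
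\[
\|[\Lambda,\eta]\,\partial^tp_1\|_2\lesssim\big\||\xi|\hat\eta\big\|_1\,\|g\|_2\lesssim r^{-1}\|g\|_2 .
\]
Finally, $Lp\le|\nabla f|$ and~\eqref{eq:growth} yield
\[
\|g\|_2^2=D(\psi p)=D(p,\psi^2p)+\text{const}\iint\frac{(\psi(y)-\psi(y'))^2\,p(y)p(y')}{|y-y'|^{n+2\alpha}}\lesssim r^{n+\gamma}b(r).
\]
This proves~\eqref{eq:local}. Its right-hand side is $O(r^\vartheta)$, with $\vartheta=n-\alpha$ if $x\in\Sigma_1$ and $\vartheta=n+1$ otherwise.

\emph{Step 3: the positive part.} Letting $t\downarrow0$ in~\eqref{eq:local}, we obtain
\[
\lambda_+(B_r(x))\le\lambda_-(B_{2r}(x))+O(r^\vartheta).
\]
Since $\lambda_-(\Sigma)=0$, Besicovitch's differentiation theorem gives $\lambda_-(B_r(x))=o(\lambda_+(B_r(x)))$ at $\lambda_+$-almost every $x\in\Sigma$. At such a point, $\lambda_+(B_r(x))\le2^{-\vartheta-1}\lambda_+(B_{2r}(x))+O(r^\vartheta)$ for small $r$. Iteration gives $\lambda_+(B_r(x))=O(r^\vartheta)$. As $\mathcal H^{n-\alpha}(\Sigma_1)=0$ and $\mathcal H^{n+1}(\R^n)=0$, we conclude that $\lambda_+(\Sigma)=0$.
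\end{proof}

From now on, $\eta$ is any smooth function with $0\le\eta\le1$, supported in a fixed large ball. The symbol $\epsilon(\eta)$ denotes a finite number that is independent of $t$ and may change from line to line. It tends to $0$ as $\delta\to0$, uniformly over all $\eta$ supported within distance $\delta$ of $\Sigma$.

\begin{lemma}\label{lem:G}
As $t\downarrow0$, \ $G(t):=\int z(x+te)\,\eta(x)\rho(x)\de x\le(\epsilon(\eta)+o(1))\,t^3$.
\end{lemma}

\begin{proof}
Let $\alpha=1$. For $x\in S$ we have $z(x+te)\lesssim t^2$, and $z(x+te)=0$ unless $\rho(x+te)=0$. So $G(t)\lesssim t^2\int\eta\,|\rho-\rho(\cdot+te)|$, and Lemma~\ref{lem:BV} applies.

Let $\alpha<1$. Then $G(0)=G'(0)=0$ and
\[
G''(t)=-\int w(x+te)\,\eta\de(\partial_e\rho)-\int w(x+te)\,\rho\,\partial_e\eta\de x .
\]
For $x\in S$, semiconvexity gives $w(x+te)\ge-C_0t$ and $p(x-te)\le C_0t$. Hence
\[
-C_0t\le w(x+te)\le t\,|\partial^tp(x)|+C_0t .
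\]
Since $(\partial_e\rho)_-\le m$, the first term of $G''$ is at most $t\int\eta|\partial^tp|\de m+C_0t\int\eta\de|\nabla\rho|$. By Lemmas~\ref{lem:BV} and~\ref{lem:key}, this is at most $(\epsilon(\eta)+o(1))t$.

In the second term only points with $x\in S$ and $x+te\notin S$ contribute. There $w(x)=0$, and $\rho(x)=o(1)$ uniformly by continuity. Also $\int|w(\cdot+te)-w|=O(t)$, because $\partial_ew\ge-C_0$ is a compactly supported measure. So the second term is $o(t)$. Integrating twice proves the lemma.
\end{proof}

\begin{prop}\label{prop:sing}
As $t\downarrow0$, uniformly over functions $u\ge0$ with $u\le\zeta$ a.e.\ on $\phi_t(S)$,
\[
\int u\,\eta\rho\le(\epsilon(\eta)+o(1))\big(t^{3/2}D(u)^{1/2}+t^3\big).
\]
\end{prop}

\begin{proof}
Let $\sigma=\eta\rho$, and let $\Pi_t$ be the push-forward by $\phi_t$. From $\sigma=(1-\Pi_t)^2\sigma+2\Pi_t\sigma-\Pi_{2t}\sigma$ and the assumptions on $u$, we get
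\begin{equation}\label{eq:two}
\int u\,\sigma\le D(u)^{1/2}\,\|(1-\Pi_t)^2\sigma\|+2\int(z\circ\phi_t)\,\sigma .
\end{equation}

We first bound the last integral. For $x\in S$, the point $\phi_t(x)$ lies in the convex hull of the points $x\pm Cte_i$, where $C$ depends only on $X$ and $S$. Moreover $z(\phi_t(x))=0$ unless $\rho(\phi_t(x))=0$. By semiconvexity,
\[
\int(z\circ\phi_t)\,\sigma\le\sum_{i,\pm}\int z(\cdot\pm Cte_i)\,\sigma+C't^2\int\eta\,|\rho-\rho\circ\phi_t| .
\]
By Lemmas~\ref{lem:G} and~\ref{lem:BV}, this is at most $(\epsilon(\eta)+o(1))t^3$.

To bound the norm in~\eqref{eq:two} we begin with translations. Write $\delta_h^2u=u(\cdot+h)+u(\cdot-h)-2u$. By~\eqref{eq:z}, $\sigma=L(\eta z)-g$ with $g=\eta f+[L,\eta]z$. The commutator has order $2\alpha-1$ and $z\in H^{1+\alpha}$. So $g\in H^{2-\alpha}$ and $\|\delta_h^2g\|=O(|h|^2)$, the norm being computed in Fourier space. Pairing $\delta_h^2\sigma$ with this decomposition gives
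\[
\|\delta_h^2\sigma\|^2\le2\int\sigma\,\delta_h^2\delta_h^2(\eta z)+\|\delta_h^2g\|^2 .
\]
On $S$ we have $\delta_h^2\delta_h^2(\eta z)\le z(\cdot+2h)+z(\cdot-2h)$, since $z\ge0$ and $z=0$ on $S$. Lemma~\ref{lem:G} therefore gives $\|\delta_{\tau e_i}^2\sigma\|^2\le(\epsilon(\eta)+o(1))\tau^3$. Summing over $i$ and averaging over $0<\tau<t$, we find
\[
\int\min(1,t^4|\xi|^4)\,|\hat\sigma(\xi)|^2\,|\xi|^{-2\alpha}\de\xi\le(\epsilon(\eta)+o(1))\,t^3 .
\]
Let $\sigma'$ be the convolution of $\sigma$ with an even mollifier at scale $t$. The last bound implies
\[
\|\sigma-\sigma'\|_{H^{-\alpha}}+t^2\|\sigma'\|_{H^{2-\alpha}}\le(\epsilon(\eta)+o(1))\,t^{3/2}.
\]
On distributions supported in a fixed ball, $\Pi_t$ is uniformly bounded in $H^{-\alpha}$, and its generator is a first-order differential operator. So $(1-\Pi_t)^2$ has norm $O(1)$ on $H^{-\alpha}$, and norm $O(t^2)$ from $H^{2-\alpha}$ to $H^{-\alpha}$. Hence $\|(1-\Pi_t)^2\sigma\|\le(\epsilon(\eta)+o(1))t^{3/2}$.
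\end{proof}

\subsection{The regular part of the edge}

For functions on the line put $D_1(v)=c_s^{-1}\langle(-\partial_y^2)^\alpha v,v\rangle$. The constant $\kappa$ comes from the following problem, which is solved by Wiener--Hopf factorisation.

\begin{lemma}\label{lem:1d}
Let $a,h\ge0$. Over all $v\in H^\alpha(\R)$ that vanish on $(-\infty,0)$,
\[
\sup_v\Big\{a\int v(y)\,(h-y)_+^{1-\alpha}\de y-\frac12D_1(v)\Big\}=\kappa a^2h^3 .
\]
The supremum is the same over nonnegative $v\in C_c^\infty(0,\infty)$. For $\alpha=1$, read $(h-y)_+^0=1_{y<h}$.
\end{lemma}

\begin{proof}
By density, for the upper bound we may take $v\in C_c^\infty(0,\infty)$. Define $g$ by $\hat g=(i\xi)^\alpha\hat v$. Then $g$ vanishes on $(-\infty,0)$, $D_1(v)=\|g\|_2^2/c_s$, and $v=g*y_+^{\alpha-1}/\Gamma(\alpha)$. By Euler's beta integral, the expression in braces equals
\[
a\,\Gamma(2-\alpha)\int_0^hg(y)(h-y)\de y-\frac{\|g\|_2^2}{2c_s}.
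\]
Its maximum over $g\in L^2$ is $\kappa a^2h^3$, attained at $g_*=c_sa\,\Gamma(2-\alpha)(h-y)1_{(0,h)}$.

Conversely, let $v_\delta=g_**(e^{-\delta y}y_+^{\alpha-1})/\Gamma(\alpha)$, so that $\hat v_\delta=(\delta+i\xi)^{-\alpha}\hat g_*$. This function is nonnegative, lies in $H^\alpha$, and has $D_1(v_\delta)\le\|g_*\|_2^2/c_s$. By monotone convergence it approaches the value $\kappa a^2h^3$ as $\delta\downarrow0$. It remains to shift, truncate and mollify $v_\delta$.
\end{proof}

Define a measure on $\RR$ by $\mathrm dM_t=\kappa a^2\dist(\cdot,K_t)^3\de A$. Note that $S\setminus K_t$ lies in any given neighbourhood of $T$ once $t$ is small.

\begin{prop}\label{prop:reg}
Suppose that, along a sequence $t\downarrow0$, we have $\omega_t>0$ and $M_t/\omega_t$ converges vaguely on $\RR$ to a locally finite measure $M$. Then, along this sequence:
\begin{itemize}
\item[(a)] $\liminf F(K_t)/\omega_t\ge M(\RR)$.
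\item[(b)] Let $\eta=1$ near $T\cap\Sigma$. Let $u_t\ge0$ vanish a.e.\ on $S\cap K_t$, with $D(u_t)=O(\omega_t)$. Then
\[
\limsup\frac1{\omega_t}\Big(\int u_t(1-\eta)\rho-\frac12D(u_t)\Big)\le M(\RR).
\]
\end{itemize}
\end{prop}

\begin{proof}
The measure $M$ is carried by $T\cap\RR$. Fix a small $\eps>0$. At a point $x_j\in T\cap\RR$ the boundaries of $S$ and $K$ are tangent. Take coordinates $(x',y)$ with $y$ along $\nu(x_j)$. In a small open cylinder $Z_j$ around $x_j$, and for small $t$,
\[
S=\{y\le g(x')\},\qquad K_t=\{y\le g_t(x')\},
\]
where $g$ and $g_t$ are $\eps$-Lipschitz. The depth $h=(g-g_t)_+$ tends to $0$ uniformly. With $a_j=a(x_j)$, and after shrinking $Z_j$, we also have in $Z_j$
\begin{equation}\label{eq:cyl}
\rho=(1+O(\eps))\,a_j\,(g-y)_+^{1-\alpha},\qquad \mathrm dM_t=(1+O(\eps))\,\kappa a_j^2h^3\de x' .
\end{equation}

\emph{Proof of (a).} Fix a compact set $E\subset T\cap\RR$ and a compact neighbourhood $E'$ of $E$ in $\RR$. Fix a nonnegative $W\in C_c^\infty(0,\infty)$ that gives the value $\kappa'>0$ in Lemma~\ref{lem:1d} with $a=h=1$. The constants $C$ below may depend on $W$, but not on $\eps$.

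Cover $E$ by finitely many cylinders $Z_j$, and choose disjoint compact sets $E_j\subset E\cap Z_j$ with $\sum_jM(E_j)\ge M(E)-\eps$. Choose smooth functions $0\le\chi_j(x')\le1$ which, viewed as functions on $\RR\cap Z_j$, equal $1$ on $E_j$ and have disjoint compact supports in $E'\cap Z_j$. Put
\[
u_j(x',y)=a_j\,\chi_j(x')\,h(x')^{1+\alpha}\,W\Big(\frac{y-g_t(x')}{h(x')}\Big),
\]
with $u_j=0$ where $h=0$. For small $t$ these functions are nonnegative and Lipschitz, vanish on $K_t$, and have disjoint supports. Hence $D(u_j,u_k)\le0$ for $j\ne k$, and Lemma~\ref{lem:dual}(a) gives $F(K_t)\ge\sum_jJ(u_j)$.

Let $\tilde u_j(x',y)=u_j(x',y+g_t(x'))$, with $g_t$ extended to an $\eps$-Lipschitz function on $\R^{n-1}$. This shear preserves volume and distorts distances by a factor $1+O(\eps)$. Using also $|\xi|^{2\alpha}\le|\xi_n|^{2\alpha}+|\xi'|^{2\alpha}$, we get
\[
D(u_j)\le(1+C\eps)\int D_1(\tilde u_j(x',\cdot))\de x'+C\int\|\tilde u_j(\cdot,y)\|_2^{2-2\alpha}\,\|\nabla_{x'}\tilde u_j(\cdot,y)\|_2^{2\alpha}\de y .
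\]
(The last term is absent if $n=1$.) On the support of $\tilde u_j$ we have $y\asymp h(x')$ and $|\tilde u_j|\le Ca_jy^{1+\alpha}$. For small $t$ we also have $|\nabla_{x'}\tilde u_j|\le C\eps a_jy^\alpha$. So the last term is at most $C\eps^{2\alpha}a_j^2\int_{\supp\chi_j}h^3\de x'$. By scaling in $y$, \eqref{eq:cyl} and $\chi_j\ge\chi_j^2$,
\[
J(u_j)\ge\frac{\kappa'}{\kappa}\int\chi_j^2\de M_t-C(\eps+\eps^{2\alpha})\,M_t(\supp\chi_j).
\]
Therefore $\liminf F(K_t)/\omega_t\ge(\kappa'/\kappa)(M(E)-\eps)-C(\eps+\eps^{2\alpha})M(E')$. Let $\eps\to0$, then let $\kappa'\to\kappa$, and finally let $E$ exhaust $T\cap\RR$.

\emph{Proof of (b).} The functions $u_t/\sqrt{\omega_t}$ have bounded energy and vanish on $S\cap K_t$, and $|S\setminus K_t|\le|S\setminus\phi_t(S)|\to0$. By the Poincar\'e inequality and Rellich's theorem, a subsequence converges in $L^2_{\rm loc}$, and weakly for $D$, to some $v\ge0$ that vanishes a.e.\ on $S$. Put $u=(u_t-\sqrt{\omega_t}\,v)_+$. Then $u=u_t$ a.e.\ on $S$, and
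\[
D(u)\le D(u_t)+o(\omega_t),\qquad\int_Bu^2=o(\omega_t)\quad\text{for every ball }B .
\]

Cover the compact set $T\cap\supp(1-\eta)\subset\RR$ by finitely many cylinders $Z_j$. Choose $\chi_j\in C_c^\infty(Z_j)$ with $\chi_j\ge0$ and $\sum\chi_j^2\le1$, with equality near that set. The vector $\chi=(\chi_j)$ satisfies
\[
|\chi(x)u(x)-\chi(\tilde x)u(\tilde x)|\le|u(x)-u(\tilde x)|+\min(u(x),u(\tilde x))\,|\chi(x)-\chi(\tilde x)| .
\]
With the bound on $\int_Bu^2$, this gives $\sum_jD(\chi_ju)\le D(u)+o(\omega_t)$. For $\alpha=1$ the same follows from the Leibniz rule. Now use $|\xi|\ge|\xi_n|$, and the fact that $u\rho$ vanishes outside $S\setminus K_t$:
\[
\int u_t(1-\eta)\rho-\frac12D(u_t)\le\sum_j\int\Big(\int(\chi_ju)\,\chi_j\rho\de y-\frac12D_1\big((\chi_ju)(x',\cdot)\big)\Big)\de x'+o(\omega_t).
\]
On almost every line, $\chi_ju$ vanishes for $y<g-h$. For $g-h<y<g$ we have $\chi_j=\chi_j(x',g(x'))+o(1)$. By Lemma~\ref{lem:1d} and~\eqref{eq:cyl}, the right-hand side is at most $(1+C\eps)\int\sum_j\chi_j^2\de M_t+o(\omega_t)$. Divide by $\omega_t$, let $t\downarrow0$, and then let $\eps\to0$.
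\end{proof}

\subsection{Computation of the excess free energy}

We now prove Theorem~1. Let $u_t$ be the function given by Lemma~\ref{lem:dual}(b) for $K_t$. It vanishes a.e.\ on $S\cap K_t$.

\emph{Part (i).} Proposition~\ref{prop:sing} with $\eta=1$ on $S$ gives $F(K_t)\lesssim t^{3/2}F(K_t)^{1/2}+t^3$. Hence $F(K_t)$ and $D(u_t)$ are $O(t^3)$.

For $x\in\RR$, the ratio $\dist(x,K_t)/t$ is uniformly bounded and tends to $(X\cdot\nu)_-1_T(x)$. So Proposition~\ref{prop:reg} applies with $\omega_t=t^3$ and $M(\RR)=C_\star$. Its part (a) gives $C_\star\le\liminf F(K_t)/t^3<\infty$. The choices $K=S$, $X=\pm e_i$ show that $\int_\RR a^2\de A<\infty$.

For the upper bound take $\eta=1$ near $\Sigma$. Propositions~\ref{prop:sing} and~\ref{prop:reg}(b) give
\[
F(K_t)\le\int u_t\eta\rho+\Big(\int u_t(1-\eta)\rho-\frac12D(u_t)\Big)\le(\epsilon(\eta)+C_\star+o(1))\,t^3 .
\]
Shrinking the support of $\eta$ to $\Sigma$ proves~\eqref{eq:main}.

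\emph{Part (ii).} For small $t$, the measures $M_t$ are supported in a fixed compact subset of $\RR$. Put $\omega_t=M_t(\RR)+F(K_t)$; there is nothing to prove where $\omega_t=0$. Every sequence $t\downarrow0$ has a subsequence along which $M_t/\omega_t\to M$ and $M_t(\RR)/\omega_t\to M(\RR)$. Proposition~\ref{prop:reg} with $\eta=0$ gives $F(K_t)/\omega_t\to M(\RR)$. Thus $F(K_t)-M_t(\RR)=o(\omega_t)$, which is~\eqref{eq:depth}.

\emph{Part (iii).} For $t\le0$ we have $K_t\supset S$, so $F(K_t)=0$. For small $t>0$ we have $\zeta=0$ on $K_t$, so $u_0=\zeta-\zeta_{K_t}$ vanishes $\mu_{K_t}$-a.e. Therefore
\[
D((u_0)_-)\le-D(u_0,(u_0)_-)=\int(u_0)_-\de(\mu_{K_t}-\rho)\le0,
\]
and $u_0\ge0$ (this is the domination principle). So $\zeta_{K_t}=0$ on $K_t$ outside a set of capacity zero. It follows that $\mu_{K_t}$ minimises $\EE$ among all \emph{signed} measures on $K_t$ of finite energy and mass one. Let $\mathcal X$ be the closure in $H^{-\alpha}$ of the signed measures on $S$ of finite energy and mass zero. Then
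\begin{equation}\label{eq:signed}
F(K_t)=\min_{\sigma\in\mathcal X}\EE[\Pi_t(\rho+\sigma)]-\EE[\rho],\qquad0\le t\le t_0 .
\end{equation}

The linear part of $\EE[\Pi_t\mu]$ is $\langle V\circ\phi_t,\mu\rangle$, which is smooth in $t$. The quadratic part is $\frac12\langle P\,\Pi_t\mu,\Pi_t\mu\rangle$, where $P$ is convolution with $\Phi$ cut off at large distances. This is a pseudodifferential operator of order $-2\alpha$. Differentiation in $t$ replaces $P$ by $PY+Y^*P$, where $Y\mu=-\operatorname{div}(X\mu)$. Since $Y+Y^*$ has order zero, the new operator again has order $-2\alpha$. By induction, the quadratic part is a $C^\infty$ family of bounded forms on the elements of $H^{-\alpha}$ supported in $S$. It is uniformly coercive on $\mathcal X$, so the minimum~\eqref{eq:signed} is $C^\infty$ on $[0,t_0]$. Part (i) identifies its Taylor polynomial of degree three at $t=0$. \qed

\section{Interactions of longer range}\label{sec:sharp}

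Here we prove Theorem~2. By~\eqref{eq:split}, a probability measure $\rho$ is the equilibrium measure as soon as $\zeta=U^\rho+V-\text{const}$ is nonnegative and vanishes $\rho$-a.e.

\subsection{A spherical droplet: $s<n-3$}

That the droplet can be a sphere in this range was shown in~\cite{CMSVW}; we include a short argument. Let $\rho$ be the uniform measure on the unit sphere. Its potential $U(r)$ is $C^2$ because $s+2<n-1$, and it has a strictly negative Laplacian. So $\psi(r)=-U'(r)/r$ is positive, continuous and bounded on $[0,\infty)$, and it is $C^1$ for $r>0$.

Take $V=\psi(1)|x|^{2k}/(2k)$. Then $\zeta'(r)=r\,(\psi(1)r^{2k-2}-\psi(r))$. For large $k$ this has the sign of $r-1$, and $\zeta''(1)>0$. Hence $\rho$ is the equilibrium measure, and $F(B_R)\ge\zeta(R)\gtrsim(1-R)^2$ by~\eqref{eq:split}. The energy of the uniform measure on $\partial B_R$ is smooth in $R$ and minimal at $R=1$. This gives the matching upper bound.

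\subsection{Thin lenses along the wall: $n-3\le s<n-2$}

Now $1<\alpha\le3/2$. A thin droplet can then carry a mass much larger than its thickness, and we place a sequence of such droplets against the wall.

\emph{Step 1: ellipsoids.} For semi-axes $b_1,\dots,b_n$ put
\[
Q_u(x)=\sum_i\frac{x_i^2}{b_i^2+u},\qquad\mathrm d\lambda(u)=\frac{s+2}4\,u^{\alpha-1}\prod_i(b_i^2+u)^{-1/2}\de u\quad(u>0).
\]
The probability measure $\mu_b$ proportional to $(1-Q_0)_+^{1-\alpha}$ has potential
\begin{equation}\label{eq:ell}
U^{\mu_b}(x)=U^{\mu_b}(0)-\int Q_u(x)\de\lambda+\Xi(x),\qquad\Xi(x)=\int(Q_u(x)-1)_+\de\lambda .
\end{equation}
This is the Riesz analogue of the classical formula for a homogeneous ellipsoid; see~\cite{FMMRSV,MRST} for related formulae.

To verify it, let first $s>0$. The heat flow at time $u/4r$ maps $\prod b_i^{-1}e^{-rQ_0}$ to $\prod(b_i^2+u)^{-1/2}e^{-rQ_u}$. Writing $(-\Delta)^{-\alpha}$ as an integral of the heat semigroup, we see that the potential of $r^{\alpha-2}\prod b_i^{-1}e^{-rQ_0}$ is a constant multiple of $\int r^{-2}e^{-rQ_u}\de\lambda$. Inverting the Laplace transform in $r$ and normalising gives $U^{\mu_b}=\int(1-Q_u)_+\de\lambda$, which is~\eqref{eq:ell}. The resulting identity for $U^{\mu_b}(x)-U^{\mu_b}(0)$ extends analytically to all $\max(-2,n-4)<s<n$.

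Take $b=(1,\dots,1,\tau)$ with $\tau$ small, and put $m_\tau=\tau^{3-2\alpha}/|\log\tau|$. Then $\int(b_i^2+u)^{-1}\de\lambda=O(1/m_\tau)$ for all $i$. Evaluating~\eqref{eq:ell} at a fixed distant point gives $U^{\mu_b}(0)=O(1/m_\tau)$ as well. So $m_\tau(\Xi-U^{\mu_b})$ is a quadratic polynomial with bounded coefficients. The function $\Xi$ is nonnegative and vanishes on the ellipsoid. If $|x_n|\ge2\tau$, then $Q_u(x)\ge2$ for $u\le\tau^2$, and therefore
\begin{equation}\label{eq:gap}
m_\tau\,\Xi(x)\gtrsim\tau^2/|\log\tau| .
\end{equation}

\emph{Step 2: bending onto the sphere.} Let $O$ be a ball of radius less than $1/2$ centred on $\partial B_1$. Let $\chi\in C_c^\infty(O)$, with $0\le\chi\le1$, equal $1$ near the centre. Choose a M\"obius map $\Psi$, with pole outside $\overline O$, that sends $B_1$ to $\{x_n\le0\}$ and satisfies $\Psi(\{\chi=1\})\supset B_3$. Then $|\Psi x-\Psi y|=j(x)j(y)|x-y|$, where $j$ is smooth and positive away from the pole. Put $\Psi_\tau=\Psi+\tau e_n$ and
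\[
\mu^\tau=m_\tau\,j^{-s}\,(\Psi_\tau^{-1})_\#\mu_b,\qquad\zeta^\tau=m_\tau\,\chi\,j^s\,\Xi\circ\Psi_\tau .
\]
On $O$ we have $U^{\mu^\tau}=m_\tau j^s\,U^{\mu_b}\circ\Psi_\tau$; if $s=0$ one must add $m_\tau\log j$ and a bounded constant. With constants that depend on $O$, $\chi$ and $\Psi$ but not on $\tau$, Step 1 now shows:
\begin{itemize}
\item $\mu^\tau$ has mass $\asymp m_\tau$, and its support lies in $B_1\cap\Psi^{-1}(B_2)$ and touches $\partial B_1$;
\item $\zeta^\tau$ is nonnegative and bounded, and vanishes on $\supp\mu^\tau$ and outside $O$;
\item $\zeta^\tau-U^{\mu^\tau}$ is bounded in $C^\infty_{\rm loc}(\R^n)$;
\item by~\eqref{eq:gap}, $\zeta^\tau\ge c\,\tau^2|\log\tau|^{-1}\chi$ on $B_{1-C\tau}$.
\end{itemize}

\emph{Step 3: gluing.} Carry out Step 2 in infinitely many disjoint balls $O_k$, with parameters $\tau_k$, obtaining $\mu_k$, $\zeta_k$ and $\chi_k$. Choose $\eps_k>0$ so small that, whatever the $\tau_k$, the series $\sum\eps_k\zeta_k$ converges uniformly, the series $\sum\eps_k(\zeta_k-U^{\mu_k})$ converges in $C^\infty_{\rm loc}$, and $\sum\eps_k\mu_k$ has mass less than one. Add a nonnegative density $\mu_0\in C_c^\infty(B_{1/2})$ so that $\rho=\mu_0+\sum\eps_k\mu_k$ is a probability measure. Let $\zeta_0\ge0$ be smooth, zero on $B_2$, and equal to $|x|^2$ for large $|x|$. Define
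\[
\zeta=\zeta_0+\sum_{k\ge1}\eps_k\zeta_k,\qquad V=\zeta-U^\rho .
\]
Then $V$ is admissible, $\rho$ is its equilibrium measure, and $\Rs=1$.

Apply Lemma~\ref{lem:dual}(a) with $R_k=1-C_k\tau_k$ and $u=\eps_kc_k\tau_k^2|\log\tau_k|^{-1}\chi_k$. This gives
\[
F(B_{R_k})\ge c_k'\,\frac{\tau_k^{5-2\alpha}}{\log^2\tau_k}-C_k'\,\tau_k^4,
\]
with positive constants that do not depend on any of the $\tau_l$. Since $5-2\alpha=5-n+s<3$, Theorem~2(ii) follows by taking each $\tau_k$ small enough. The last assertion of the theorem follows from (i), (ii) and~\eqref{eq:ball}. \qed

\section{Radial and quadratic confinement}\label{sec:ex}

In the radial case, the exact formula~\eqref{eq:CFLV} also extends to $n-2\le s<n$. Let $\pi_r$ be the equilibrium measure of $B_r$ without external field. It is proportional to $(r^2-|x|^2)^{-\alpha}$ if $\alpha<1$, and uniform on $\partial B_r$ if $\alpha=1$. Its potential equals a constant $W(r)$ on $B_r$ and is smaller outside~\cite{Landkof}. Evaluating at the origin gives $W'(r)=-w_sr^{-s-1}$, where $w_s=\Gamma(\alpha)\Gamma(1+s/2)/\Gamma(n/2)$.

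\begin{prop}
Let $n-2\le s<n$, and let $V=v(|x|)$ be admissible with $r^{s+1}v'(r)$ strictly increasing. Put $q(r)=w_s^{-1}r^s\int x\cdot\nabla V\de\pi_r$. Then $q(\Rs)=1$ and
\begin{equation}\label{eq:radial}
F(B_R)=\frac{w_s}2\int_R^{\Rs}\frac{(1-q(r))^2}{r^{s+1}}\de r,\qquad0<R\le\Rs .
\end{equation}
\end{prop}

\begin{proof}
We superpose the measures $\pi_r$, in the spirit of~\cite{BR}. By scaling, $q$ increases strictly from $q(0)=0$. The function $\int(V+\Phi)\de\pi_r$ tends to $+\infty$ and has derivative $(q-1)|W'|$. So $q(r_\star)=1$ for a unique $r_\star$.

Let $\tilde V=\int_0^\infty(W(r)-U^{\pi_r})\de q(r)$. Since $\int U^{\pi_r}\de\pi_{r'}=W(\max(r,r'))$, the averages of $V$ and $\tilde V$ against $\pi_R$ have the same derivative $q(R)|W'(R)|$. By injectivity of the Abel transform, $V-\tilde V$ is constant. It follows that, for $R\le r_\star$, the measure
\[
\mu_R=\int_0^R\pi_r\de q(r)+(1-q(R))\,\pi_R
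\]
satisfies the Euler--Lagrange conditions on $B_R$. For $R=r_\star$ it satisfies them on $\R^n$, so $\rho=\mu_{r_\star}$ and $\Rs=r_\star$. Finally, $\rho-\mu_R=\int_R^{\Rs}(\pi_r-\pi_R)\de q(r)$, and the mutual energy of $\pi_r-\pi_R$ and $\pi_{r'}-\pi_R$ is $W(R)-W(\min(r,r'))$. Inserting this into~\eqref{eq:split} gives~\eqref{eq:radial}.
\end{proof}

This provides an independent check of the constant $\kappa$. For the quadratic potential with $\Rs=1$ one has $q(r)=r^{s+2}$, so~\eqref{eq:radial} gives $F(B_R)\sim w_s(s+2)^2(1-R)^3/6$. The density is $\Gamma(2+s/2)(1-|x|^2)^{1-\alpha}/(\pi^{n/2}\Gamma(2-\alpha))$, and~\eqref{eq:ball} returns the same coefficient. For the jellium it is $n^2/6$, as in~\cite{CFLV17}.

The simplest anisotropic example is the elliptic Ginibre ensemble. Here $n=2$, $s=0$, and
\[
V(x)=\frac{x_1^2}{2(1+\tau)}+\frac{x_2^2}{2(1-\tau)},\qquad0<\tau<1 .
\]
The gas is uniform on the ellipse $S$ with semi-axes $1\pm\tau$. For elliptic containers, Theorem~1 gives a third-order transition, with $F(e^{-t}S)\sim\frac23t^3$. A circular container constrains the spectral radius. It touches $S$ at two points, where $H_j=4\tau/((1+\tau)(1-\tau)^2)$, and~\eqref{eq:tangent} gives
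\[
F(B_R)\sim\frac{32\sqrt2}{105\,\pi\sqrt\tau\,(1-\tau)(1+\tau)^{3/2}}\,(1+\tau-R)^{7/2}.
\]
In the same way, for the rightmost eigenvalue of the Ginibre ensemble ($\tau=0$), formula~\eqref{eq:depth} gives $F(\{x_1\le1-t\})\sim\frac{32\sqrt2}{105\pi}\,t^{7/2}$.

\section{Conclusions}\label{sec:concl}

For $n-2\le s<n$ the universal statement is a local one: pushing the regular edge inwards by a depth $h$ costs $\kappa a^2h^3$ per unit area. The singular part of the edge is invisible at order $t^3$. The global exponent is then set by the geometry of the contact.

For particles in $\R^n$ with the Coulomb kernel of dimension $d$, the question raised in~\cite{CFLV17} has the following answer. The cubic law holds for $n=d$ and $n=d-1$. It can fail for $n=d+1$. For $n\ge d+2$, even a convex radial potential can give the exponent $2$. For $n\le d-2$ the kernel is not locally integrable, and the functional $\EE$ no longer describes the gas.

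Three problems remain open.
\begin{enumerate}
\item We proved differentiability of $F(K_t)$ in the pushed phase only in the setting of Theorem~1(iii). For other walls we obtain the leading asymptotics alone.
\item The potentials of Theorem~2(ii) are highly degenerate and not radial. The cubic law may still hold for generic, or for radial, potentials when $n-3\le s<n-2$.
\item For $\alpha<1$ we used more derivatives of $V$ than in the Coulomb case, through (P3) and the bounds on $f$. We do not know the minimal smoothness under which~\eqref{eq:main} holds.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press (2000).
\bibitem{ASZ} S. N. Armstrong, S. Serfaty and O. Zeitouni, \emph{Remarks on a constrained optimization problem for the Ginibre ensemble}, Potential Anal. {\bf 41}, 945--958 (2014).
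\bibitem{Blank} I. Blank, \emph{Sharp results for the regularity and stability of the free boundary in the obstacle problem}, Indiana Univ. Math. J. {\bf 50}, 1077--1112 (2001).
\bibitem{BK} H. Brezis and D. Kinderlehrer, \emph{The smoothness of solutions to nonlinear variational inequalities}, Indiana Univ. Math. J. {\bf 23}, 831--844 (1974).
\bibitem{BR} V. S. Buyarov and E. A. Rakhmanov, \emph{Families of equilibrium measures in an external field on the real axis}, Sb. Math. {\bf 190}, 791--802 (1999).
\bibitem{BFMS} S.-S. Byun, P. J. Forrester, S. N. Majumdar and G. Schehr, \emph{Equilibrium measures for higher dimensional rotationally symmetric Riesz gases}, arXiv:2602.03047.
\bibitem{BLY} S.-S. Byun, Y.-W. Lee and E. Yoo, \emph{Confinement transitions in half-space constrained Riesz gases}, arXiv:2608.11813.
\bibitem{Caf} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. {\bf 4}, 383--402 (1998).
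\bibitem{CSS} L. A. Caffarelli, S. Salsa and L. Silvestre, \emph{Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian}, Invent. Math. {\bf 171}, 425--461 (2008).
\bibitem{CGZ} D. Chafa\"i, N. Gozlan and P.-A. Zitt, \emph{First-order global asymptotics for confined particles with singular pair repulsion}, Ann. Appl. Probab. {\bf 24}, 2371--2413 (2014).
\bibitem{CMSVW} D. Chafa\"i, R. W. Matzke, E. B. Saff, M. Q. H. Vu and R. S. Womersley, \emph{Riesz energy with a radial external field: when is the equilibrium support a sphere?}, Potential Anal. (2025).
\bibitem{CFLV17} F. D. Cunden, P. Facchi, M. Ligab\`o and P. Vivo, \emph{Universality of the third-order phase transition in the constrained Coulomb gas}, J. Stat. Mech. 053303 (2017); arXiv:1702.05071.
\bibitem{CFLV18} F. D. Cunden, P. Facchi, M. Ligab\`o and P. Vivo, \emph{Universality of the weak pushed-to-pulled transition in systems with repulsive interactions}, J. Phys. A {\bf 51}, 35LT01 (2018).
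\bibitem{CFLV19} F. D. Cunden, P. Facchi, M. Ligab\`o and P. Vivo, \emph{Third-order phase transition: random matrices and screened Coulomb gas with hard walls}, J. Stat. Phys. {\bf 175}, 1262--1297 (2019).
\bibitem{CMV} F. D. Cunden, F. Mezzadri and P. Vivo, \emph{Large deviations of radial statistics in the two-dimensional one-component plasma}, J. Stat. Phys. {\bf 164}, 1062--1081 (2016).
\bibitem{DM} D. S. Dean and S. N. Majumdar, \emph{Extreme value statistics of eigenvalues of Gaussian random matrices}, Phys. Rev. E {\bf 77}, 041108 (2008).
\bibitem{FS} M. Focardi and E. Spadaro, \emph{The local structure of the free boundary in the fractional obstacle problem}, Adv. Calc. Var. {\bf 15} (2022); arXiv:1903.05909.
\bibitem{FIT} R. L. Frank, P. Ivanisvili and C. Torres-Latorre, \emph{Minimizers for Coulomb gases constrained to a halfspace}, arXiv:2606.20484.
\bibitem{FMMRSV} R. L. Frank, J. Mateu, M. G. Mora, L. Rondi, L. Scardia and J. Verdera, \emph{Explicit minimisers for anisotropic Riesz energies}, arXiv:2504.11644.
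\bibitem{GR} N. Garofalo and X. Ros-Oton, \emph{Structure and regularity of the singular set in the obstacle problem for the fractional Laplacian}, Rev. Mat. Iberoam. {\bf 35} (2019); arXiv:1704.00097.
\bibitem{KKKMMS} J. Kethepalli, M. Kulkarni, A. Kundu, S. N. Majumdar, D. Mukamel and G. Schehr, \emph{Edge fluctuations and third-order phase transition in harmonically confined long-range systems}, J. Stat. Mech. 033203 (2022); arXiv:2112.00700.
\bibitem{Landkof} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer (1972).
\bibitem{MS} S. N. Majumdar and G. Schehr, \emph{Top eigenvalue of a random matrix: large deviations and third order phase transition}, J. Stat. Mech. P01012 (2014).
\bibitem{MRST} M. G. Mora, L. Rondi, L. Scardia and E. G. Tolotti, \emph{Nonlocal anisotropic Riesz interactions with a physical confinement}, arXiv:2507.07710.
\bibitem{RS} X. Ros-Oton and J. Serra, \emph{Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains}, Ann. Mat. Pura Appl. {\bf 196}, 1637--1668 (2017).
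\bibitem{Serfaty} S. Serfaty, \emph{Lectures on Coulomb and Riesz gases}, arXiv:2407.21194.
\bibitem{Sil} L. Silvestre, \emph{Regularity of the obstacle problem for a fractional power of the Laplace operator}, Comm. Pure Appl. Math. {\bf 60}, 67--112 (2007).
\end{thebibliography}
\end{document}
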